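# A short proof of the genuinely multilinear weighted estimates for singular integrals in product spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Martikainen and Vuorinen proved that $n$-linear $m$-parameter Calderón–Zygmund operators are bounded for all multilinear Muckenhoupt weights. Starting from the same dyadic representation, we give a short proof in the full range of exponents. Two linear lemmas decouple the weights. One computation then handles shifts, partial paraproducts and full paraproducts in any number of parameters, with no dependence on the complexity.

## 1. Introduction

Write $\mathbb R^d=\mathbb R^{d_1}\times\dots\times\mathbb R^{d_m}$. A *rectangle* is a product $R=R^1\times\dots\times R^m$ of cubes $R^i\subset\mathbb R^{d_i}$. Weights are positive and finite almost everywhere. The arithmetic and geometric means of $g\ge0$ are
$$\langle g\rangle_R=\frac1{|R|}\int_Rg,\qquad \Gamma_R(g)=\exp\langle\log g\rangle_R .$$
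We constantly use that $\Gamma_R(gh)=\Gamma_R(g)\Gamma_R(h)$ and that $\Gamma_R(g)\le\langle g^r\rangle_R^{1/r}$ for $r>0$. A locally integrable weight $\sigma$ is in $A_\infty$ if
$$[\sigma]:=\sup_R\,\langle\sigma\rangle_R/\Gamma_R(\sigma)<\infty .$$

Throughout, $T$ is an $n$-linear $m$-parameter Calderón–Zygmund operator (CZO) in the sense of [LMV]; see Section 2.1. We put $N=n+1$. The arguments of $T$ lie in $L_c^\infty$ until the final remark, which removes this restriction.

**Theorem 1** ([LMV, Theorem 1.2]). *Let $1<p_1,\dots,p_n\le\infty$ and $1/p=\sum_j1/p_j>0$. Let $w_1,\dots,w_n$ be weights, put $w=\prod_jw_j$, and assume*
$$[\vec w]_{A_{\vec p}}:=\sup_R\,\langle w^p\rangle_R^{1/p}\prod_{j=1}^n\langle w_j^{-p_j'}\rangle_R^{1/p_j'}<\infty .$$
*Then*
$$\|T(f_1,\dots,f_n)\,w\|_{p}\lesssim\prod_{j=1}^n\|f_jw_j\|_{p_j}.$$

### Previous results

The linear product theory goes back to R. Fefferman and Stein [FS, F]. The case $m=1$ is due to Lerner, Ombrosi, Pérez, Torres and Trujillo-González [LOPTT]. The multilinear strong maximal function was treated in [GLPT]. Bilinear bi-parameter CZOs were treated in [LMV0, ALMV] under the stronger assumption $w_j^{p_j}\in A_{p_j}$.

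The only earlier proof of Theorem 1 that I know is the one in [LMV], whose method was extended to two-weight commutator estimates in [ALM]. It uses three families of multilinear square functions, the multilinear strong maximal function, R. Fefferman's theorem on the strong maximal function of a weighted measure, and a multi-parameter version of multilinear extrapolation. It treats three kinds of model operators separately. The partial paraproducts are the hardest. Their bound grows like $C_\beta 2^{\beta k}$ in the complexity $k$, for any $\beta>0$, and they need a further argument when $m\ge3$.

### What is new

The proof below uses none of those tools and does not distinguish between kinds of model operators. It passes through two statements that I believe are new. The first substitutes for a Coifman–Fefferman inequality.

**Theorem 2.** *Let $0<p<\infty$ and $\lambda,u_1,\dots,u_n\in A_\infty$. If $|f_j|\le u_j$ for all $j$, then*
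$$\|T(f_1,\dots,f_n)\|_{L^p(\lambda)}\lesssim\|u_1\cdots u_n\|_{L^p(\lambda)} .$$

Call a pair $(q,v)$ *admissible* if $1<q<\infty$ and $v^{-q'}\in A_\infty$.

**Theorem 3.** *Let $(q_j,v_j)$, $1\le j\le N$, be admissible, with $\sum_j1/q_j=1$ and $\prod_jv_j\ge1$. Then every dyadic model form $\Lambda$ satisfies*
$$|\Lambda(f_1,\dots,f_N)|\lesssim\prod_{j=1}^N\|f_jv_j\|_{q_j},$$
*uniformly in the grid and in the complexity. The series defining $\Lambda$ converges absolutely when these norms are finite.*

As a consequence, Theorem 1 holds for all bi-parameter CZOs whose moduli of continuity satisfy
$$\int_0^1\omega_i(t)\Big(1+\log\frac1t\Big)\frac{dt}t<\infty. \tag{1}$$
In [LMV] this regularity is reached only for paraproduct-free operators.

Implicit constants depend only on $T$, $n$, the dimensions, the exponents, and upper bounds for the weight characteristics.

## 2. What is assumed

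### 2.1. The dyadic representation

Fix dyadic grids $\mathcal D^i$ in $\mathbb R^{d_i}$. For $B\subset\{1,\dots,m\}$ let
$$X_B=\prod_{i\in B}\mathbb R^{d_i},\qquad \mathcal D_B=\prod_{i\in B}\mathcal D^i .$$
The space $X_\emptyset$ is a point of mass one and is its own only rectangle. A rectangle $Q\in\mathcal D_B$ has *generation* $\nu\in\mathbb Z^B$ if $\ell(Q^i)=2^{-\nu_i}$ for $i\in B$. The rectangles of one generation partition $X_B$. Means over $Q\subset X_B$ are taken with the other variables frozen.

A *Haar function* on a dyadic rectangle $R$ is a tensor product of Haar functions on the cubes $R^i$. Each factor is either cancellative or constant on $R^i$. We normalise in $L^1$, so a Haar function $\psi_R$ satisfies $|\psi_R|=1_R/|R|$.

A *model form* has the following data:

- a partition $\{1,\dots,m\}=S\sqcup P$ into shift and paraproduct parameters;
- sets $S_1,\dots,S_N\subset S$ such that each $i\in S$ lies in exactly two of them;
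- sets $P_1,\dots,P_N\subset P$ such that each $i\in P$ lies in exactly one of them;
- complexities $k_1,\dots,k_N\in\mathbb Z_{\ge0}^S$.

The form is
$$\Lambda(f_1,\dots,f_N)=\sum_{J\in\mathcal D_S}\sum_{\vec I}\frac{\prod_j|I_j|}{|J|^n}\sum_{Q\in\mathcal D_P}a_{J,\vec I,Q}\,|Q|^{1/2}\prod_{j=1}^N\langle f_j,\psi_{j,I_j\times Q}\rangle. \tag{2}$$
If $J$ has generation $\alpha$, then $I_j$ runs over its dyadic subrectangles of generation $\alpha+k_j$. The Haar function $\psi_{j,I_j\times Q}$ is cancellative at least in the parameters of $S_j\cup P_j$. For each $J$ and $\vec I$, the coefficients $a_Q=a_{J,\vec I,Q}$ satisfy the product BMO condition
$$\sum_{Q\subset\Omega}|a_Q|^2\le|\Omega|\qquad\text{for all open }\Omega\subset X_P. \tag{3}$$

These are the usual model operators, with the normalising factors written out. They are shifts when $P=\emptyset$, in which case (3) reads $|a|\le1$. They are full paraproducts when $S=\emptyset$, and partial paraproducts otherwise.

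As in [LMV], the only property of a CZO that we use is its representation
$$\langle T(f_1,\dots,f_n),f_N\rangle=\mathbb E\sum_lc_l\Lambda_l(f_1,\dots,f_N),\qquad\sum_l|c_l|<\infty, \tag{R}$$
where the $\Lambda_l$ are model forms on random grids. By the unweighted case of Theorem 3, this identity extends from test functions to all $f_j\in L^N$, and in particular to $L_c^\infty$.

For $m\le2$, (R) is a theorem of Airta, Martikainen and Vuorinen [AMV]. For $m=2$, their Theorem 5.35 and Lemma 5.12 give, for each $(s,t)\in\mathbb N^2$, at most $C(1+s)(1+t)$ model forms with coefficients at most $C\omega_1(2^{-s})\omega_2(2^{-t})$. These coefficients are summable under (1), and so for Hölder kernels.

For $m\ge3$, the linear definition and representation are due to Ou [O]. In the multilinear case, [LMV, Sections 7 and 9] does not list the kernel and $T1$ conditions. It takes them to be the extension of Ou's conditions that yields (R), and we use the term CZO in the same sense. The representation theorem is not reproved here: for every $n$ and $m$, our starting point is that of [LMV].

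### 2.2. Four classical facts

Let $M$ denote the strong maximal operator for Lebesgue measure.

**(F1) $A_\infty$ weights** [H; GR, Chapter IV]. *Let $\sigma\in A_\infty$. Almost every slice of $\sigma$ in the variable $x_i$ is in $A_\infty(\mathbb R^{d_i})$ with constant at most $[\sigma]$, so the slices are uniformly doubling. There are $1<s<\infty$ and $\delta>0$ such that $M$ is bounded on $L^s(\sigma)$ and $\sigma^{1+\delta},\sigma^{-\delta}\in A_\infty$. All constants are controlled by $[\sigma]$.*

These follow from the one-parameter theory. The claim on slices is Lebesgue differentiation. The bound for $M$ is Muckenhoupt's theorem in each variable. A dilation $(x_i)\mapsto(t_ix_i)$ preserves $[\sigma]$ and turns a given rectangle into a cube. So the reverse Hölder and $A_s$ inequalities for cubes give $\langle\sigma^a\rangle_R\lesssim\langle\sigma\rangle_R^a\approx\Gamma_R(\sigma^a)$ for $a=1+\delta$ and $a=-\delta$.

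**(F2) The Fefferman–Stein inequality** [GLY]. *The Hardy–Littlewood maximal operator $M^\mu$ of a doubling measure $\mu$ on $\mathbb R^k$, taken over cubes, is bounded on $L^q(\mu;\ell^r)$ for $1<q,r<\infty$. The bound depends on $\mu$ only through its doubling constant.*

By iteration, $M$ is bounded on unweighted $L^q(\ell^r)$.

**(F3) The one-parameter lower square function estimate** [GW, W]. *If $\sigma\in A_\infty(\mathbb R^k)$, $1<r<\infty$, and $\phi$ is a finite linear combination of cancellative Haar functions, then*
$$\|\phi\|_{L^r(\sigma)}\lesssim\Big\|\Big(\sum_I|\Delta_I\phi|^2\Big)^{1/2}\Big\|_{L^r(\sigma)},$$
*where $\Delta_I$ is the martingale difference on the dyadic cube $I$.*

Some sources have $\langle|\Delta_I\phi|^2\rangle_I1_I$ in place of $|\Delta_I\phi|^2$. That version implies this one by (F2), since doubling gives $\|\Delta_I\phi\|_\infty1_I\lesssim M^\sigma(\Delta_I\phi)$.

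**(F4) Unweighted $H^1$–BMO duality** [CF]. *If $(a_Q)$ satisfies (3) and $b_Q\ge0$, then*
$$\sum_Q|a_Q||Q|^{1/2}b_Q\lesssim\int_{X_P}\Big(\sum_Qb_Q^21_Q\Big)^{1/2}.$$

We recall the standard proof, which works in any number of parameters. Let $h\in L^1$ be the integrand and $\Omega_l=\{h>2^l\}$. Each $Q$ with $b_Q\ne0$ lies in one of the families
$$\mathcal Q_l=\{Q:|Q\cap\Omega_l|>|Q|/2\ge|Q\cap\Omega_{l+1}|\}.$$
The union $E_l$ of $\mathcal Q_l$ has measure $\lesssim|\Omega_l|$, since $M$ is bounded on $L^2$. Hence $\sum_{\mathcal Q_l}|a_Q|^2\lesssim|\Omega_l|$ and $\sum_{\mathcal Q_l}b_Q^2|Q|\le2\int_{E_l\setminus\Omega_{l+1}}h^2\lesssim4^l|\Omega_l|$. Apply Cauchy–Schwarz on each $\mathcal Q_l$ and sum over $l$.

## 3. Two linear lemmas

Fix an admissible pair $(q,v)$ and put $\sigma=v^{-q'}$. Write
$$\|g\|_{q,v}=\|gv\|_q=\|g/\sigma\|_{L^q(\sigma)},\qquad \|(g_\nu)\|_{q,v}=\Big\|\Big(\sum_\nu|g_\nu|^2\Big)^{1/2}\Big\|_{q,v}.$$
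Functions of finite norm are locally integrable, by Hölder's inequality.

The weight $v^q$ need not be in $A_q$, so the maximal function and the square function can both be unbounded in this norm. This is the obstacle to estimating each $f_j$ separately. We replace each of them by a bounded substitute.

For the maximal function, define
$$\mathcal M_ig(x)=\sigma(x)\sup_{I\ni x_i}\frac{\langle|g|\rangle_I}{\langle\sigma\rangle_I},$$
where $I$ runs over all cubes in $\mathbb R^{d_i}$ and the other variables are frozen. Let $\mathcal M_B$ be the composition of the $\mathcal M_i$, $i\in B$, in a fixed order, and let $\mathcal M_\emptyset g=|g|$.

**Lemma 4.** *Let $B\subset\{1,\dots,m\}$.*

*(a) We have $\|(\mathcal M_Bg_\nu)\|_{q,v}\lesssim\|(g_\nu)\|_{q,v}$.*

*(b) If $\|g\|_{q,v}<\infty$ and $Q\subset X_B$ is a rectangle, then for almost all values of the other variables*
$$\langle|g|\rangle_Q\le[\sigma]^{\#B}\,\Gamma_Q(\mathcal M_Bg).$$

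*Proof.* (a) On each slice, $\mathcal M_ig/\sigma$ is the maximal function of $g/\sigma$ for the doubling measure $\sigma\,dx_i$. Apply (F2) and Fubini, once for each $i\in B$.

(b) We show by induction on $\#B$ that, for $0<r<1$,
$$\langle|g|\rangle_Q\le[\sigma]^{\#B}\langle(\mathcal M_Bg)^r\rangle_Q^{1/r}. \tag{4}$$
Letting $r\to0$ then gives (b).

On a cube $I\subset\mathbb R^{d_i}$ we have $\mathcal M_ig\ge\sigma\langle|g|\rangle_I/\langle\sigma\rangle_I$. By (F1), $\langle\sigma^r\rangle_I^{1/r}\ge\Gamma_I(\sigma)\ge\langle\sigma\rangle_I/[\sigma]$. This gives (4) for $B=\{i\}$.

In general, write $\mathcal M_B=\mathcal M_i\mathcal M_{B'}$, $Q=I\times Q'$ and $h=\mathcal M_{B'}g$. The induction hypothesis, Minkowski's inequality in $L^{1/r}(I)$, and the one-parameter case give, in turn,
$$\langle|g|\rangle_Q\le[\sigma]^{\#B'}\big\langle\langle h^r\rangle_{Q'}^{1/r}\big\rangle_I\le[\sigma]^{\#B'}\big\langle\langle h\rangle_I^r\big\rangle_{Q'}^{1/r}\le[\sigma]^{\#B}\langle(\mathcal M_ih)^r\rangle_Q^{1/r}.\qquad\square$$

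Geometric means are useful because they multiply. Let $\mathcal M_B^j$ be the operator belonging to an admissible pair $(q_j,v_j)$. Then (b) gives
$$\prod_j\langle|g_j|\rangle_Q\lesssim\Gamma_Q\Big(\prod_j\mathcal M^j_Bg_j\Big). \tag{5}$$
This requires no relation between the weights. In particular, the frozen variables may take a different value in each factor.

For the square function, let $B\subset\{1,\dots,m\}$ and $\nu\in\mathbb Z^B$. Let $V_\nu$ be the linear span of those Haar functions $\psi_R$ on $\mathbb R^d$ which, for every $i\in B$, are cancellative in $x_i$ and have $\ell(R^i)=2^{-\nu_i}$.

**Lemma 5.** *If $\|f\|_{q,v}<\infty$, there are functions $g_\nu$, $\nu\in\mathbb Z^B$, such that*
$$\langle f,\phi\rangle=\langle g_\nu,\phi\rangle\quad\text{for all }\phi\in V_\nu,\qquad\text{and}\qquad\|(g_\nu)\|_{q,v}\lesssim\|f\|_{q,v}.$$

*Proof.* Take $\phi_\nu\in V_\nu$, only finitely many nonzero, and independent random signs $\varepsilon_{i,t}$ for $i\in B$, $t\in\mathbb Z$. For each $i\in B$, (F3) in the variable $x_i$ and Khintchine's inequality give
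$$\Big\|\sum_\nu\phi_\nu\Big\|_{L^{q'}(\sigma)}^{q'}\lesssim\mathbb E\Big\|\sum_\nu\varepsilon_{i,\nu_i}\phi_\nu\Big\|_{L^{q'}(\sigma)}^{q'}.$$
Apply this successively for all $i\in B$. Khintchine's inequality for the products $\prod_i\varepsilon_{i,\nu_i}$ [S, Appendix D] then yields
$$\Big\|\sum_\nu\phi_\nu\Big\|_{L^{q'}(\sigma)}\lesssim\|(\phi_\nu)\|_{L^{q'}(\sigma;\ell^2)}.$$

By Hölder's inequality, the functional $(\phi_\nu)\mapsto\langle f,\sum_\nu\phi_\nu\rangle$ therefore has norm $\lesssim\|f\|_{q,v}$ on this subspace of $L^{q'}(\sigma;\ell^2)$. Extend it to the whole space by the Hahn–Banach theorem. Under the unweighted pairing the dual norm is $\|\cdot\|_{q,v}$. So the extension is given by a sequence $(g_\nu)$ with both required properties. $\square$

## 4. All model forms at once: proof of Theorem 3

Assume that all $\|f_j\|_{q_j,v_j}$ are finite. We bound (2) with absolute values inside the sums. Let $\alpha\in\mathbb Z^S$ and $\beta\in\mathbb Z^P$ denote the generations of $J$ and $Q$.

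**Step 1: using the cancellation.** Apply Lemma 5 to $f_j$ with $B=S_j\cup P_j$. Take absolute values of the resulting functions and translate their index by $k_j|_{S_j}$. This gives functions $g_{j,\alpha,\beta}\ge0$ that depend on $(\alpha,\beta)$ only through its coordinates in $S_j\cup P_j$ and satisfy
$$|\langle f_j,\psi_{j,I_j\times Q}\rangle|\le\langle g_{j,\alpha,\beta}\rangle_{I_j\times Q},\qquad \big\|(g_{j,\alpha,\beta})_{\alpha\in\mathbb Z^{S_j},\,\beta\in\mathbb Z^{P_j}}\big\|_{q_j,v_j}\lesssim\|f_j\|_{q_j,v_j}. \tag{6}$$
Translating the index does not change the norm, so the complexity costs nothing. Define
$$G_{j,\alpha}=\Big(\sum_{\beta\in\mathbb Z^{P_j}}(\mathcal M_P^jg_{j,\alpha,\beta})^2\Big)^{1/2},\qquad F_j=\Big(\sum_{\alpha\in\mathbb Z^{S_j}}(\mathcal M_S^jG_{j,\alpha})^2\Big)^{1/2}.$$
By (6) and two applications of Lemma 4(a),
$$\|F_j\|_{q_j,v_j}\lesssim\|f_j\|_{q_j,v_j}. \tag{7}$$

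**Step 2: the sum over $Q$.** Fix $J$ and $\vec I$, write $a_Q=a_{J,\vec I,Q}$, and let $\beta(Q)$ be the generation of $Q$. By (6),
$$
\begin{aligned}
\Sigma_{J,\vec I}&:=\Big(\prod_j|I_j|\Big)\sum_Q|a_Q||Q|^{1/2}\prod_j|\langle f_j,\psi_{j,I_j\times Q}\rangle|\\
&\le\int_{I_1\times\dots\times I_N}\sum_Q|a_Q||Q|^{1/2}\prod_j\big\langle g_{j,\alpha,\beta(Q)}(y_j,\cdot)\big\rangle_Q\,dy_1\cdots dy_N .
\end{aligned}\tag{8}
$$
Fix $y_1,\dots,y_N$ outside a null set. For $z\in X_P$ put
$$H_\beta(z)=\prod_j\mathcal M_P^jg_{j,\alpha,\beta}(y_j,z).$$
By (5), for $Q$ of generation $\beta$ and $z\in Q$,
$$\prod_j\langle g_{j,\alpha,\beta}(y_j,\cdot)\rangle_Q\lesssim\Gamma_Q(H_\beta)\le\langle H_\beta^{1/2}\rangle_Q^2\le M(H_\beta^{1/2})(z)^2,$$
where $M$ acts on $X_P$. By (F4) and the boundedness of $M$ on unweighted $L^2(\ell^4)$, the integrand in (8) is at most a constant times
$$\int_{X_P}\Big(\sum_{\beta\in\mathbb Z^P}M(H_\beta^{1/2})^4\Big)^{1/2}\lesssim\int_{X_P}\Big(\sum_{\beta\in\mathbb Z^P}H_\beta^2\Big)^{1/2}=\int_{X_P}\prod_jG_{j,\alpha}(y_j,z)\,dz .$$
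The equality holds because the sets $P_j$ partition $P$, so the sum factorises. Hence
$$\Sigma_{J,\vec I}\lesssim\int_{X_P}\prod_j\Big(\int_{I_j}G_{j,\alpha}(y,z)\,dy\Big)dz .$$

**Step 3: the sums over $\vec I$ and $J$.** For each $j$, the rectangles $I_j$ partition $J$. Using $N=n+1$, then (5) and $\Gamma_J\le\langle\cdot\rangle_J$, we get
$$\frac1{|J|^n}\sum_{\vec I}\Sigma_{J,\vec I}\lesssim\int_{X_P}|J|\prod_j\langle G_{j,\alpha}(\cdot,z)\rangle_J\,dz\lesssim\int_{J\times X_P}\prod_j\mathcal M_S^jG_{j,\alpha}.$$
Summing over $J$ gives
$$|\Lambda(f_1,\dots,f_N)|\lesssim\int_{\mathbb R^d}\sum_{\alpha\in\mathbb Z^S}\prod_j\mathcal M_S^jG_{j,\alpha}\le\int_{\mathbb R^d}\prod_jF_j .$$
The last inequality is Cauchy–Schwarz in one coordinate $\alpha_i$ at a time. Exactly two factors depend on $\alpha_i$, and each is replaced by its $\ell^2$ norm in that coordinate.

Finally, $\prod_jv_j\ge1$, so Hölder's inequality and (7) give
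$$\int\prod_jF_j\le\int\prod_jF_jv_j\le\prod_j\|F_j\|_{q_j,v_j}\lesssim\prod_j\|f_j\|_{q_j,v_j}.\qquad\square$$

By (R), the same bound holds for $T$. Since $T(f_1,\dots,f_n)$ is locally integrable, we may test it against $f_N\in L_c^\infty$. Under the hypotheses of Theorem 3 this gives
$$\|T(f_1,\dots,f_n)/v_N\|_{q_N'}\lesssim\prod_{j=1}^n\|f_jv_j\|_{q_j}. \tag{9}$$

## 5. The full range of exponents

We use the Rubio de Francia series. Let $\mathcal A$ be $M$ or $\mathcal M_B$, and suppose it has norm at most $K$ on a weighted $L^s$ space, $1<s<\infty$. For $h\ge0$ in that space put $\mathcal Rh=\sum_{k\ge0}(2K)^{-k}\mathcal A^kh$. Since $\mathcal A$ is countably subadditive,
$$h\le\mathcal Rh,\qquad\|\mathcal Rh\|\le2\|h\|,\qquad\mathcal A(\mathcal Rh)\le2K\,\mathcal Rh. \tag{10}$$

### Proof of Theorem 2

Put $u=u_1\cdots u_n$ and assume $\int u^p\lambda<\infty$. By (F1), $M$ is bounded on $L^s(\lambda)$ for some $1<s<\infty$. Apply (10) in that space, and set
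$$W=\mathcal R(u^{p/s}),\qquad U=W^{s/p},\qquad\Phi=U^p\lambda .$$
Then $U\ge u$ and $\int\Phi\le2^s\int u^p\lambda$.

Since $MW\lesssim W$, we have $\Gamma_R(U)\le\langle W\rangle_R^{s/p}\lesssim U$ almost everywhere on each rectangle $R$. Consequently
$$\mu\in A_\infty,\quad t\ge0\quad\Longrightarrow\quad\mu U^{-t}\in A_\infty, \tag{11}$$
because $\langle\mu U^{-t}\rangle_R\lesssim\langle\mu\rangle_R\Gamma_R(U)^{-t}\le[\mu]\,\Gamma_R(\mu U^{-t})$.

By (F1) there is $\delta>0$ such that $\lambda^{-\delta}$ and all $u_j^{1+\delta}$ are in $A_\infty$. Choose $q>\max(1,p)$ so large that $\epsilon=1/(nq-1)$ satisfies
$$a+b\le1,\qquad\text{where }a=\frac{1+\epsilon}{1+\delta},\quad b=\frac\epsilon\delta .$$
Hölder's inequality then gives
$$[u_j^{1+\epsilon}\lambda^{-\epsilon}]\le[u_j^{1+\delta}]^a\,[\lambda^{-\delta}]^b\lesssim1. \tag{12}$$

Now define
$$q_j=nq,\quad v_j=\Phi^{1/(nq)}/u_j\quad(j\le n),\qquad\qquad q_N=q',\quad v_N=U\Phi^{-1/q}.$$
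Then $\sum_{j\le N}1/q_j=1$ and $\prod_{j\le N}v_j=U/u\ge1$. All $N$ pairs are admissible by (11) and (12), since
$$v_j^{-q_j'}=u_j^{1+\epsilon}\lambda^{-\epsilon}\,U^{-p\epsilon}\quad(j\le n),\qquad v_N^{-q_N'}=\lambda\,U^{-(q-p)}.$$

Write $g=T(f_1,\dots,f_n)$. As $|f_j|v_j\le\Phi^{1/(nq)}$, inequality (9) gives $\int|g/U|^q\Phi\lesssim\int\Phi$. Hölder's inequality for the measure $\Phi\,dx$ finishes the proof:
$$\int|g|^p\lambda=\int|g/U|^p\Phi\le\Big(\int|g/U|^q\Phi\Big)^{p/q}\Big(\int\Phi\Big)^{1-p/q}\lesssim\int\Phi\lesssim\int u^p\lambda.\qquad\square$$

### Proof of Theorem 1

Put $\lambda=w^p$ and $\sigma_j=w_j^{-p_j'}$. Since $\lambda^{1/p}\prod_j\sigma_j^{1/p_j'}=1$ and $\Gamma_R$ is multiplicative,
$$\Big(\frac{\langle\lambda\rangle_R}{\Gamma_R(\lambda)}\Big)^{1/p}\prod_j\Big(\frac{\langle\sigma_j\rangle_R}{\Gamma_R(\sigma_j)}\Big)^{1/p_j'}\le[\vec w]_{A_{\vec p}} .$$
Each factor is at least $1$, so $\lambda,\sigma_1,\dots,\sigma_n\in A_\infty$.

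We may assume $0<\|f_jw_j\|_{p_j}<\infty$ for all $j$. We construct weights $u_j$ with
$$|f_j|\le u_j,\qquad\|u_jw_j\|_{p_j}\le2\|f_jw_j\|_{p_j},\qquad[u_j]\lesssim1 .$$

If $p_j=\infty$, then $\sigma_j=w_j^{-1}$, and we take $u_j=\|f_jw_j\|_\infty\,\sigma_j$.

If $p_j<\infty$, then $(p_j,w_j)$ is admissible. Let $\mathcal A=\mathcal M_{\{1,\dots,m\}}$ be the associated operator, which is bounded for $\|\cdot\|_{p_j,w_j}$ by Lemma 4(a). Take $u_j=\mathcal R|f_j|$. The first two properties are in (10). By Lemma 4(b) and (10), every rectangle satisfies
$$\langle u_j\rangle_R\lesssim\Gamma_R(\mathcal Au_j)\lesssim\Gamma_R(u_j).$$
Taking $R$ large shows that $u_j>0$ almost everywhere, and the third property follows.

Theorem 2 and Hölder's inequality now give
$$\|T(f_1,\dots,f_n)\,w\|_p\lesssim\Big\|\prod_ju_jw_j\Big\|_p\le\prod_j\|u_jw_j\|_{p_j}\le2^n\prod_j\|f_jw_j\|_{p_j}.\qquad\square$$

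**Remark (general inputs).** Let the $f_j$ be arbitrary functions with $0<\|f_jw_j\|_{p_j}<\infty$, where some $p_j$ may be infinite. Construct $u_j$, $\Phi$ and $v_j$ as above. Take $f_j^{(k)}\in L_c^\infty$ with $|f_j^{(k)}|\le|f_j|$ and $f_j^{(k)}\to f_j$ almost everywhere. By dominated convergence, $\|(f_j^{(k)}-f_j)v_j\|_{nq}\to0$. By (9) and Hölder's inequality for $\Phi\,dx$, the functions $T(f_1^{(k)},\dots,f_n^{(k)})$ converge in $L^p(w^p)$ to a limit independent of the approximation. This defines $T(f_1,\dots,f_n)$, and Theorem 1 holds for it.

## 6. Sources of the ideas

The use of the lower square function estimate with the dual weights $w_j^{-p_j'}$ comes from [LMV]. Lemma 5 is a dual form of that estimate, which uses all the cancellation in one step. The implication from $A_{\vec p}$ to $A_\infty$ is from [LOPTT]. The description of $A_\infty$ by geometric means is due to Hruščev [H] and to García-Cuerva and Rubio de Francia [GR]. Inequality (5) extends to general functions the known multilinear reverse Hölder inequality for $A_\infty$ weights (see [ALM, Section 2]). The construction of $U$ follows the $A_\infty$ extrapolation argument of Cruz-Uribe, Martell and Pérez [CMP].

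## References

[ALM] E. Airta, K. Li, H. Martikainen, *Two-weight inequalities for multilinear commutators in product spaces*, arXiv:2109.10555.

[ALMV] E. Airta, K. Li, H. Martikainen, E. Vuorinen, *Some new weighted estimates on product spaces*, arXiv:1910.12546.

[AMV] E. Airta, H. Martikainen, E. Vuorinen, *Modern singular integral theory with mild kernel regularity*, arXiv:2006.05807 (numbering as quoted in [LMV]). See also their *Product space singular integrals with mild kernel regularity*, J. Geom. Anal. 32 (2022).

[CF] S.-Y. A. Chang, R. Fefferman, *A continuous version of duality of $H^1$ with BMO on the bidisc*, Ann. of Math. 112 (1980).

[CMP] D. Cruz-Uribe, J. M. Martell, C. Pérez, *Extrapolation from $A_\infty$ weights and applications*, J. Funct. Anal. 213 (2004).

[F] R. Fefferman, *$A^p$ weights and singular integrals*, Amer. J. Math. 110 (1988).

[FS] R. Fefferman, E. M. Stein, *Singular integrals on product spaces*, Adv. Math. 45 (1982).

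[GLPT] L. Grafakos, L. Liu, C. Pérez, R. H. Torres, *The multilinear strong maximal function*, J. Geom. Anal. 21 (2011).

[GLY] L. Grafakos, L. Liu, D. Yang, *Vector-valued singular integrals and maximal functions on spaces of homogeneous type*, Math. Scand. 104 (2009).

[GR] J. García-Cuerva, J. L. Rubio de Francia, *Weighted Norm Inequalities and Related Topics*, North-Holland, 1985.

[GW] R. F. Gundy, R. L. Wheeden, *Weighted integral inequalities for the nontangential maximal function, Lusin area integral, and Walsh–Paley series*, Studia Math. 49 (1974).

[H] S. V. Hruščev, *A description of weights satisfying the $A_\infty$ condition of Muckenhoupt*, Proc. Amer. Math. Soc. 90 (1984).

[LMV] K. Li, H. Martikainen, E. Vuorinen, *Genuinely multilinear weighted estimates for singular integrals in product spaces*, Adv. Math. 393 (2021); arXiv:2011.04459.

[LMV0] K. Li, H. Martikainen, E. Vuorinen, *Bilinear Calderón–Zygmund theory on product spaces*, J. Math. Pures Appl. 138 (2020).

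[LOPTT] A. K. Lerner, S. Ombrosi, C. Pérez, R. H. Torres, R. Trujillo-González, *New maximal functions and multiple weights for the multilinear Calderón–Zygmund theory*, Adv. Math. 220 (2009).

[O] Y. Ou, *Multi-parameter singular integral operators and representation theorem*, Rev. Mat. Iberoam. 33 (2017); arXiv:1410.8055.

[S] E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton University Press, 1970.

[W] M. Wilson, *Weighted Littlewood–Paley Theory and Exponential-Square Integrability*, Lecture Notes in Math. 1924, Springer, 2008.
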